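\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}

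\begin{document}
\allowdisplaybreaks

\title[Endpoint regularity for the nonlocal Neumann problem]{The Neumann problem for the fractional Laplacian:\\ endpoint regularity and complete boundary asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{fractional Laplacian; Neumann problem; boundary regularity; asymptotic expansions}
\subjclass[2020]{47G20, 35B65, 35C20}

\begin{abstract}
Dipierro, Ros-Oton, Valdinoci and Weidner proved that solutions of $(-\Delta)^su=h$ in $\Omega$, $\cN^su=0$ in $\Omega^c$, are $C^{B_0-\eps}$ up to a $C^{1,1}$ boundary, where $B_0$ is the real part of the first nontrivial zero of an explicit meromorphic function. We show that solutions are in fact $C^{B_0}$ for every $s\in(0,1)$ except one value $s_*$, at which exactly one logarithm is lost. This holds in $C^{1,\alpha}$ domains with $1+\alpha>B_0$, and we identify the leading singular term. The exponent cannot be improved at any boundary point of any such bounded domain, and the threshold $1+\alpha=B_0$ cannot be lowered.

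In smooth domains we obtain an expansion of the solution to all orders in powers of the distance to the boundary and of its logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Let $s\in(0,1)$, let $\Omega\subset\R^n$ be open, and let $d=\dist(\cdot,\partial\Omega)$. The boundary behavior in the Dirichlet problem for $(-\Delta)^s$ is known in full detail. Solutions are exactly $C^s$ \cite{RoSe14}, and $u/d^s$ is smooth when the data are smooth \cite{Gru15}.

Here we study the Neumann problem introduced in \cite{DRV17},
\begin{equation}\label{NP}
\left\{\begin{array}{rcll}
(-\Delta)^su&=&h&\quad\text{in }\Omega,\\
\cN^su&=&0&\quad\text{in }\Omega^c,
\end{array}\right.
\qquad
\cN^su(x)=c_{n,s}\int_\Omega\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy .
\end{equation}
H\"older continuity up to the boundary was proved in \cite{AFR23}. For inhomogeneous exterior data in Lipschitz domains, Sobolev and nontangential estimates were recently obtained in \cite{MaYa26}. The strongest boundary regularity result for \eqref{NP} that we know of is due to Dipierro, Ros-Oton, Valdinoci and Weidner \cite{DRVW25}. They found that the relevant exponents are the zeros of
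\begin{equation}\label{g}
g=m-\sigma,\qquad m(\beta)=\frac{\Gamma(1+\beta)\Gamma(2s-\beta)}{\Gamma(2s)},\qquad \sigma(\beta)=\frac{\sin\pi(s-\beta)}{\sin\pi s}.
\end{equation}
Let $\cZ$ be the set of zeros of $g$ with $\re\beta>\max\{0,2s-1\}$, and let $B_0$ be the smallest real part of a point of $\cZ$. Their main theorem \cite[Theorem 1.7]{DRVW25} gives $u\in C^{B_0-\eps}(\overline\Omega)$ for small $\eps>0$ when $\partial\Omega\in C^{1,1}$. Three questions remain:
\begin{itemize}
\item[(i)] \emph{Is the exponent $B_0$ itself attained?}
\item[(ii)] \emph{How regular does the domain have to be?}
\item[(iii)] \emph{What do solutions look like beyond the order $B_0$?}
\end{itemize}
We address all three.

\subsection{Main result}

The answer to (i) depends on $s$. Let $\beta_0=B_0+i\tau_0\in\cZ$ with $\tau_0\ge0$. By Proposition \ref{prop:zeros} below, there is a number $s_*\in(0,\frac14)$ such that $\beta_0$ is real and simple for $s<s_*$, real and double for $s=s_*$, and non-real and simple for $s>s_*$. Accordingly, we call a \emph{profile} any function of $t>0$ of the form
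\begin{equation}\label{profile}
S(t)=\begin{cases}
c_1t^{B_0}&\text{if }s<s_*,\\
t^{B_0}(c_1+c_2\log t)&\text{if }s=s_*,\\
t^{B_0}\big(c_1\cos(\tau_0\log t)+c_2\sin(\tau_0\log t)\big)&\text{if }s>s_*,
\end{cases}
\end{equation}
with real coefficients $c_i$. For $\max\{0,2s-1\}<\gamma<2s+1$ we set
\[
\|h\|_{\cX^\gamma}=\begin{cases}\|d^{2s-\gamma}h\|_{L^\infty(\Omega\cap B_1)}&\text{if }\gamma\le2s,\\ \|h\|_{C^{\gamma-2s}(\overline\Omega\cap B_1)}&\text{if }\gamma>2s,\end{cases}
\qquad
\|u\|_*^2=\int_{\R^n}\frac{u^2\,dx}{(1+|x|)^{n+2s}} .
\]
If $B_0=1$, then $C^{B_0}$ stands for $C^{0,1}$.

\begin{theorem}\label{thm:main}
Let $\partial\Omega$ be $C^{1,\alpha}$ in $B_1$ with $\alpha\in(0,1]$, and let $u$ be a weak solution of \eqref{NP} in $B_1$. Let $\max\{0,2s-1\}<\gamma<2s+1$, and assume that $C_0:=\|u\|_*+\|h\|_{\cX^\gamma}$ is finite.
\begin{itemize}
\item[(a)] If $\gamma<B_0$, $\gamma\le1+\alpha$ and $\gamma\ne1$, then $\|u\|_{C^\gamma(\overline\Omega\cap B_{1/2})}\le CC_0$.
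\item[(b)] If $\gamma>B_0$ and $1+\alpha>B_0$, then
\begin{align*}
\|u\|_{C^{B_0}(\overline\Omega\cap B_{1/2})}&\le CC_0&&\text{if }s\ne s_*,\\
|u(x)-u(y)|&\le CC_0|x-y|^{B_0}\log\tfrac2{|x-y|}\quad\text{in }\overline\Omega\cap B_{1/2}&&\text{if }s=s_*.
\end{align*}
Moreover, for each $z\in\partial\Omega\cap B_{1/2}$ there are a profile $S_z$ and a tangent vector $b(z)$, with $b(z)=0$ if $B_0<1$, such that for all $x\in\Omega\cap B_{1/2}$
\begin{equation}\label{expansion}
\big|u(x)-u(z)-b(z)\cdot(x-z)-S_z(d(x))\big|\le CC_0|x-z|^{B_0+\delta}.
\end{equation}
The coefficients of $S_z$ are $C^\delta$ functions of $z$, with norm at most $CC_0$.
\end{itemize}
Whenever the H\"older exponent obtained exceeds $1$, we have $\partial_\nu u=0$ on $\partial\Omega\cap B_{1/2}$. The constants $C,\delta>0$ depend only on $n,s,\alpha,\gamma$ and the $C^{1,\alpha}$ character of $\partial\Omega\cap B_1$.
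\end{theorem}

Since $B_0<2$, the case $\alpha=1$ contains \cite[Theorem 1.7]{DRVW25}; see Remark \ref{rem:global} for the global form. Part (b) is new even for smooth domains. Part (a) was proved in \cite{DRVW25} for $s<\gamma<2s$, whereas for $\gamma>2s$ that paper needs $C^{1,1}$ boundaries.

The next result shows that Theorem \ref{thm:main} is sharp, both in its conclusion and in its assumption on the domain.

\begin{theorem}\label{thm:sharp}
Let $\Omega$ be a bounded open set with $C^{1,\alpha}$ boundary, $\alpha\in(0,1]$.
\begin{itemize}
\item[(a)] Let $1+\alpha>B_0$ and $z\in\partial\Omega$. Every profile occurs as $S_z$ for some solution of \eqref{NP} with $h\in C^\infty(\overline\Omega)$. In particular, there is such a solution which near $z$ is not $C^{B_0+\eps}$ for any $\eps>0$. If $s=s_*$, there is one which is not $C^{B_0}$.
\item[(b)] Let $1<\gamma\le B_0$. If all solutions of \eqref{NP} with $h\in C^\infty(\overline\Omega)$ belong to $C^\gamma(\overline\Omega)$, then $\partial\Omega\in C^{1,\gamma-1}$.
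\end{itemize}
\end{theorem}

We do not decide whether the endpoint estimate holds in the borderline case $1+\alpha=B_0$.

\subsection{Expansions of all orders}

For smooth data we can list the possible singularities to any order. We write $\N_0=\{0,1,2,\dots\}$.

\begin{theorem}\label{thm:smooth}
Let $\partial\Omega$ be $C^\infty$ in $B_1$, let $h\in C^\infty(\overline\Omega\cap B_1)$, and let $u$ be a weak solution of \eqref{NP} in $B_1$. Then for every $N\in\N$, near $\partial\Omega\cap B_{1/2}$ and on either side of it,
\[
u=u_0+\sum_{\lambda\in\cZ+2s\N_0}\ \sum_{l\ge0}u_{\lambda,l}\,d^\lambda(\log d)^l .
\]
The sum is finite, $u_0$ is $C^N$ up to the boundary, and the $u_{\lambda,l}$ are $C^\infty$ up to the boundary.
\end{theorem}

Thus every singular term descends from a point of $\cZ$. In particular, there is no term $d^{2s}$ for $s\neq\frac12$, inside or outside $\Omega$. We do not claim that every term allowed by the theorem occurs.

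\subsection{The zeros of $g$}

It was shown in \cite[Proposition 1.4]{DRVW25} that $\min\{2s,s+\frac12\}<B_0<\min\{2s+\frac12,s+1\}$. For the endpoint we also need to know the number and the multiplicity of the zeros.

\begin{proposition}\label{prop:zeros}
There is $s_*\in(0,\frac14)$ such that the following holds, with zeros counted with multiplicity.
\begin{itemize}
\item[(i)] We have $g(0)=g(2s-1)=0$. These zeros are simple for $s\ne\frac12$ and form a double zero for $s=\frac12$. There are no other zeros with $-\frac12\le\re\beta\le\min\{2s,s+\frac12\}$.
\item[(ii)] For each $k\in\N_0$ there are exactly two zeros with $k<\re\beta-\frac{3s}2<k+1$, and none with $\re\beta-\frac{3s}2=k$.
\item[(iii)] The two zeros with $k=0$ are real and distinct if $s<s_*$, equal if $s=s_*$, and non-real and conjugate if $s>s_*$.
\item[(iv)] $\min\{2s,s+\frac12\}<B_0<\frac{1+3s}2$.
\end{itemize}
\end{proposition}

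The number $s_*$ is characterized in \eqref{sstar}. Numerically $s_*\approx0.203$, but we do not use this value.

\subsection{Ideas of the proofs}

The proof in \cite{DRVW25} uses blow-up and a Liouville theorem. We take from that paper the Mellin symbol of the one-dimensional problem, but we argue directly and do not use its regularity or Liouville theorems.

We treat smooth boundaries first. Derivatives along vector fields tangent to $\partial\Omega$ are controlled by the parameter trick of Angenent \cite{Ang90}. The problem then becomes a $2\times2$ system in the normal variable, which we solve by continuing the Mellin transform meromorphically. This scheme goes back to Kondrat'ev \cite{Kon67}; see \cite{Esk81,CDD03} for pseudodifferential equations. The special feature here is that the inverse symbol \emph{vanishes} at $2s+\N_0$, so that smooth right-hand sides create no singularities.

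We then perturb from the half-space, using a telescoping sum of local solutions as in Wang's proof of the Schauder estimates \cite{Wan06}. We flatten the boundary by a volume preserving map and measure right-hand sides modulo functions that are constant on each side of it. This handles the orders below and above $2s$ at once.

\subsection{Outline}

Section \ref{sec:zeros} is devoted to the symbol and to Proposition \ref{prop:zeros}. Section \ref{sec:prelim} fixes the functional setting. Theorem \ref{thm:smooth} is proved in Section \ref{sec:smooth}, and Theorems \ref{thm:main} and \ref{thm:sharp} in Section \ref{sec:reg}.

\section{The Mellin symbol and its zeros}\label{sec:zeros}

In this section we invert the symbol of the problem on the half-line and locate the poles of the inverse.

\subsection{The symbol}

Let $\Lambda=(-\partial_t^2)^s$ on $\R$, and let $a_s=\Gamma(2s)\sin(\pi s)/\pi=c_{1,s}/(2s)$. For $-1<\re\beta<2s$ and $t\ne0$,
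\begin{equation}\label{powers}
\Lambda(t_+^\beta)=a_sm(\beta)\big(\sigma(\beta)\,t_+^{\beta-2s}-t_-^{\beta-2s}\big).
\end{equation}
See \cite[(2.8)]{FaRo22} and \cite[Section 5]{DRVW25}; for $t<0$ this is a Beta integral. Hence the pair $((-\Delta)^s,\cN^s)$ for $\Omega=(0,\infty)$ acts on the coefficients of $(t_+^\beta,t_-^\beta)$ through the matrix
\begin{equation}\label{A}
A=a_s\begin{pmatrix}m\sigma&-m\\-m&1\end{pmatrix},\qquad
A^{-1}=-\frac1{a_sg}\begin{pmatrix}1/m&1\\1&\sigma\end{pmatrix}.
\end{equation}
The function $1/m$ is entire, and in $\{\re\beta>-1\}$ the poles of $m$ are simple and form the set $2s+\N_0$. By Stirling's formula, as $|\im\beta|\to\infty$ in a vertical strip, $m$ decays exponentially and $|m\sigma|\asymp|\im\beta|^{2s}$. We obtain:
\begin{equation}\label{Aprop}
\begin{gathered}
\text{in $\{\re\beta>-1\}$, $A^{-1}$ has poles only at zeros of $g$, vanishes on $2s+\N_0$,}\\
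\text{and is bounded for large $|\im\beta|$ in every vertical strip.}
\end{gathered}
\end{equation}
At a zero $\beta$ of $g$, the kernel of $A(\beta)$ is spanned by $(1,m(\beta))$. Note that $m(0)=m(2s-1)=1$.

\subsection{Proof of Proposition \ref{prop:zeros}}

\textbf{Step 1:} We prove (i). Put $\zeta=\beta-s+\frac12$ and
\[
\Pi_a(\zeta)=\frac{\Gamma(a)^2}{\Gamma(a+\zeta)\Gamma(a-\zeta)}=\prod_{k\ge0}\Big(1-\frac{\zeta^2}{(a+k)^2}\Big),\qquad \Pi=\Pi_{1/2}\,\Pi_{s+1/2}.
\]
Since $\Pi_{1/2}(\zeta)=\cos\pi\zeta$, the quotient $\sigma/m$ is a positive multiple of $\Pi$. As $g(0)=0$, the equation $g=0$ is equivalent, with multiplicities, to $\Pi(\zeta)=\Pi(s-\frac12)$.

The function $\Pi$ is even and $\Pi''(0)<0$. It decreases from $1$ to $0$ on $[0,\frac12]$, with negative derivative for $\zeta>0$, and it is nonpositive on $[\frac12,s+\frac12]$. So the only real zeros of $g$ in $[-1,2s]$ are $0$ and $2s-1$, with the stated multiplicities. On the imaginary axis, $\Pi>1$ except at $0$.

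Now let $0<\re\zeta\le1$ and $\im\zeta>0$. The angle $-\arg(1-\zeta^2/a^2)\in(0,\pi)$ is strictly decreasing in $a>0$. Let $\vartheta_a$ be the sum of these angles over the factors of $\Pi_a$, so that $0<\vartheta_{s+1/2}<\vartheta_{1/2}$. The function $\vartheta_{1/2}$ is the continuous branch of $-\arg\cos\pi\zeta$ that vanishes on the imaginary axis. Since $\im\cos\pi\zeta<0$ for $0<\re\zeta<1$, we have $\vartheta_{1/2}\le\pi$. Thus $0<\vartheta_{1/2}+\vartheta_{s+1/2}<2\pi$, and $\Pi(\zeta)$ is not a positive number. By symmetry, $g$ has no non-real zeros with $s-\frac32\le\re\beta\le s+\frac12$. This proves (i).

\textbf{Step 2:} We prove (ii). Let $k_s=\pi\sin(\pi s)/\Gamma(2s)$, $R(\beta)=\Gamma(1+\beta)/\Gamma(1+\beta-2s)$, and
\[
E_\lambda(\beta)=\cos\pi(2\beta-3s)-\cos\pi s+2\lambda k_sR(\beta),\qquad\lambda\in[0,1].
\]
The reflection formula gives $E_1=-2\sin(\pi s)\sin(\pi(\beta-2s))\,g$. Since $E_1>0$ on $2s+\N_0$, the functions $E_1$ and $g$ have the same zeros in $\{\re\beta\ge\frac{3s}2\}$.

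As in \cite{DRVW25}, we control the argument of $R$ by the digamma function $\psi$. For $x\ge\frac12$ and $y>0$,
\[
0<\im\psi(x+iy)=\sum_{k\ge0}\frac y{(x+k)^2+y^2}\le\frac\pi2\tanh\pi y<\frac\pi2 .
\]
For $\re\beta\ge\frac{3s}2$ and $\im\beta>0$ we get $\arg R=\int_{1-2s}^1\im\psi(\beta+\tau)\,d\tau\in(0,\pi s)$, so $\im R>0$.

On the lines $\re\beta=\frac{3s}2+k$ we have $\cos\pi(2\beta-3s)\ge1$. Hence $E_\lambda$ is positive there if $\lambda=0$ or $\im\beta=0$, and is non-real otherwise. For large $|\im\beta|$ the cosine dominates, uniformly in $\lambda$. By the argument principle, the number of zeros of $E_\lambda$ in the $k$-th strip does not depend on $\lambda$. For $\lambda=0$ the zeros are $2s+k$ and $s+1+k$, and they are simple. This proves (ii).

At a non-real zero, the equation $\im E_1=0$ forces $\sin\pi(2\re\beta-3s)>0$. So the non-real zeros in the first strip satisfy $\re\beta<\frac{1+3s}2$.

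\textbf{Step 3:} We prove (iii) and (iv). For real $\beta=2s+t$, the equation $E_1=0$ reads $\sin(\pi t)\sin\pi(s+t)=k_sR(2s+t)$. In the first strip this requires $0<t<1-s$, and it then means $H(s,t)=0$, where
\[
H(s,t)=\log\frac{\sin(\pi t)\,\sin\pi(s+t)\,\Gamma(2s)\,\Gamma(1+t)}{\pi\sin(\pi s)\,\Gamma(1+2s+t)} .
\]
The function $H(s,\cdot)$ tends to $-\infty$ at both ends of $(0,1-s)$. Moreover,
\begin{align*}
\partial_t^2H&\le-2\pi^2+\psi'(1)<0,\\
\partial_sH&=\pi\cot\pi(s+t)-\pi\cot\pi s+2\psi(2s)-2\psi(1+2s+t)<0 .
\end{align*}
Therefore $\max_tH(s,t)$ is continuous and strictly decreasing in $s$. It tends to $+\infty$ as $s\to0$. It is negative at $s=\frac14$, because there $k_sR\ge k_s\Gamma(\frac32)=\pi/\sqrt8>1$. We define $s_*\in(0,\frac14)$ by
\begin{equation}\label{sstar}
\max_{0<t<1-s_*}H(s_*,t)=0 .
\end{equation}
By concavity, the first strip contains two simple real zeros if $s<s_*$, one double real zero if $s=s_*$, and no real zero if $s>s_*$. Together with (ii), this gives (iii).

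Finally, $\partial_tH<0$ at $t=\frac{1-s}2$. So when there are real zeros, the first one lies to the left of $2s+\frac{1-s}2$. With Steps 1 and 2, this proves (iv). \qed

\subsection{The model functions}

Set $U_\beta(t)=t_+^\beta+m(\beta)t_-^\beta$. Let $\cS$ be the real span of $\re U_{\beta_0}$, $\im U_{\beta_0}$ and, if $s=s_*$, also $\partial_\beta U_\beta|_{\beta=\beta_0}$. Restriction to $t>0$ identifies $\cS$ with the space of profiles \eqref{profile}. Let
\[
\cP=\{b\cdot x'+S(x_n):\ b\in\R^{n-1},\ S\in\cS\},
\]
with any norm $|\cdot|$. We say that $b\cdot x'$ has degree $1$ and that $S(x_n)$ has degree $B_0$. We let $\cP_\gamma$ be the span of the components of degree less than $\gamma$.

By Proposition \ref{prop:zeros}, $s<B_0<\min\{2,1+2s\}$, and $B_0<1$ if $s\le s_*$. Given $\alpha\in(0,1]$, we fix $\mu$ such that
\begin{equation}\label{mu}
B_0<\mu<\min\{2,\ 1+2s,\ B_0+\alpha,\ B_0+2s\},\qquad\mu<1\ \text{ if }B_0<1,
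\end{equation}
and such that no zero of $g$ has real part in $(B_0,\mu]$.

\section{Energy spaces near a boundary point}\label{sec:prelim}

We now introduce the local coordinates and seminorms used in the rest of the paper. Write $K_0(x,y)=c_{n,s}|x-y|^{-n-2s}$, $Q_\Omega=(\Omega^c\times\Omega^c)^c$, and
\[
\cE_\Omega(u,\phi)=\frac12\iint_{Q_\Omega}(u(x)-u(y))(\phi(x)-\phi(y))K_0(x,y)\,dx\,dy .
\]

\begin{definition}
A function $u$ is a weak solution of \eqref{NP} in a ball $B$ if $\|u\|_*<\infty$, the energy of $u$ on $Q_\Omega\cap(B'\times B')$ is finite for every ball $B'\Subset B$, and $\cE_\Omega(u,\phi)=\int_\Omega h\phi$ for all $\phi\in C_c^\infty(B)$.
\end{definition}

The weak solutions of \cite{DRV17,DRVW25} have these properties.

Let $\bH=\{x_n>0\}$ and $B_r^\pm=B_r\cap\{\pm x_n>0\}$. Fix a boundary point. After a rigid motion and a dilation, it is the origin and
\[
\Phi^{-1}(\Omega)\cap B_8=B_8^+,\qquad\Phi(x)=(x',x_n+\varphi(x')).
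\]
Here $\varphi$ has compact support and the regularity of $\partial\Omega$, $\varphi(0)=0$, $\nabla\varphi(0)=0$, and $\|\nabla\varphi\|_{C^\alpha}\le1$. We may assume that the equation holds in a neighborhood of $\Phi(\overline B_8)$.

The map $\Phi$ preserves volume. Hence $\cE_\Omega$ pulls back to the form $\cE$ with kernel $K(x,y)=K_0(\Phi(x),\Phi(y))\asymp K_0(x,y)$ on $Q_{\Phi^{-1}(\Omega)}$. In these coordinates, $v$ always denotes a function with $\|v\|_*<\infty$ and finite energy in $B_8\times B_8$, such as $u\circ\Phi$.

Put $\cE_0=\cE_\bH$, $Q=Q_\bH$ and $\|\phi\|_V=\cE_0(\phi,\phi)^{1/2}$. Let $V_r$ be the closure of $C_c^\infty(B_r)$ in this norm. A \emph{step function} is a function that is constant on $\bH$ and on $\bH^c$. We identify a function $f$ with the functional $\phi\mapsto\int f\phi$. For a function $w$ and a functional $F$, we use the scale invariant seminorms
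\begin{align*}
[w]_r&=r^{s-\frac n2}\Big(\iint_{Q\cap(B_r\times B_r)}|w(x)-w(y)|^2K_0\Big)^{1/2},\\
\{F\}_r&=r^{s-\frac n2}\min\big\{\|F-c\|_{V_r^*}:\ c\text{ a step function}\big\}.
\end{align*}
We also write $\|w\|_{(r)}=r^{-n/2}\|w\|_{L^2(B_r)}$, and $\bar w_r$ for the mean of $w$ over $B_r^+$. We fix $\chi\in C_c^\infty(B_3)$ with $\chi=1$ in $B_2$.

\begin{lemma}\label{lem:energy}
Let $0<r\le4$.
\begin{itemize}
\item[(i)] For $\phi\in V_r$ we have $\|\phi\|_{L^2}\le Cr^s\|\phi\|_V$ and $\cE(\phi,\phi)\asymp\|\phi\|_V^2$. In particular, $\{f\}_r\le Cr^{2s}\|f-c\|_{(r)}$ for every function $f$ and every step function $c$. The space $V_r$ contains all $L^2$ functions of finite energy with compact support in $B_r$.
\item[(ii)] We have $\|w-\bar w_r\|_{(r)}\le C[w]_r$, and $[w]_r\le Cr^\theta[w]_{C^\theta(B_r)}$ for $s<\theta\le1$.
\item[(iii)] If $F=\cE(v,\cdot)$, then $\|\chi v\|_V\le C(\|v\|_*+\|F\|_{V_3^*})$.
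\item[(iv)] If $F=\1_\bH\,h\circ\Phi$, then $\|F\|_{V_4^*}+r^{-\gamma}\{F\}_r\le C\|h\|_{\cX^\gamma}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The estimates follow from $\int_{B_{2r}^+\setminus B_r}K_0(x,y)\,dy\ge cr^{-2s}$ for $x\in B_r$. For the last claim, mollify $\phi$ by averaging $\phi(\cdot+a)$ over $a\in B_\eps^+$. On $\bH\times\R^n$, the difference quotient $(\phi(x)-\phi(y))K_0^{1/2}$ is then replaced by an average of its translates by $(a,a)$. These translates converge in $L^2(\bH\times\R^n)$ as $\eps\to0$.

(ii) Use Jensen's inequality for the first bound and integrate for the second.

(iii) Test with $\chi^2v$ and use the identity
\[
(\chi v(x)-\chi v(y))^2=(v(x)-v(y))(\chi^2v(x)-\chi^2v(y))+v(x)v(y)(\chi(x)-\chi(y))^2 .
\]
Since $\int(\chi(x)-\chi(y))^2K\,dy\le C(1+|x|)^{-n-2s}$, the last term contributes at most $C\|v\|_*^2$. The first contributes at most $C\|F\|_{V_3^*}\|\chi v\|_V$.

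(iv) If $\gamma>2s$, apply (i) with $c=h(0)\1_\bH$. If $\gamma\le2s$, choose $0<\theta<\min\{s,\frac12\}$ with $\gamma-2s+\theta>-\frac12$. Hardy's inequality $\|x_n^{-\theta}\phi\|_{L^2(\bH)}\le C\|\phi\|_{H^s(\bH)}$, see \cite[Section 1.4.4]{Gri85}, gives $\int_\bH x_n^{\gamma-2s}|\phi|\le C\|\phi\|_V$ on $V_1$. The claim follows by scaling.
\end{proof}

Lipschitz test functions can be approximated by smooth ones in $H^s$. So for a weak solution $u$, the function $v=u\circ\Phi$ satisfies $\cE(v,\cdot)=\1_\bH\,h\circ\Phi$ on all of $V_4$.

\section{Boundary expansions in smooth domains}\label{sec:smooth}

In this section we prove Theorem \ref{thm:smooth}, together with an estimate in the half-space that is needed later. Throughout, $\varphi$ is smooth and
\begin{equation}\label{smooth-eq}
\cE(v,\cdot)=f\ \text{ on }V_1,\qquad f\text{ smooth up to the boundary in }B_1^+\text{ and in }B_1^- .
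\end{equation}
We write $t=x_n$, $D=\{|x'|\le\frac18\}$ and $w^\pm(x',t)=w(x',\pm t)$ for $t>0$. We fix an even function $\eta\in C_c^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$.

Let $\cO^\gamma$ be the space of smooth functions on $D\times(0,\infty)$ that vanish for large $t$ and satisfy $|\partial_{x'}^a(t\partial_t)^jw|\le C_{a,j,\eps}t^{\gamma-\eps}$ for all $a$, $j$ and $\eps>0$. We say that $w$ has an \emph{expansion up to order $\gamma$} if, modulo $\cO^\gamma$, it is a finite sum of terms $\eta(t)c(x')t^\lambda(\log t)^l$ with $c$ smooth. Define
\[
\cM w(\beta)=\int_0^\infty t^{-\beta-1}w(\cdot,t)\,dt\in C^\infty(D).
\]
By Mellin inversion and a shift of the contour, a function $w\in\cO^{\gamma'}$ has an expansion up to order $\gamma>\gamma'$ if and only if $\cM w$ extends meromorphically to $\{\re\beta<\gamma\}$, with finitely many poles and with rapid decay as $|\im\beta|\to\infty$ in closed substrips. The terms of the expansion are $-\Res_{\beta=\lambda}(t^\beta\cM w)$.

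For functions of $t\in\R$, these notions refer to the pair $(w^+,w^-)$, and $\cM w$ is the column $(\cM w^+,\cM w^-)$.

\begin{proposition}\label{prop:smooth}
Assume \eqref{smooth-eq} and let $\cI=\cZ+\N_0+2s\N_0$. Near $D\times\{0\}$, the function $v$ has an expansion up to every order. Its terms are $c(x')t^k$ with $k\in\N_0$, and $c(x')t^\lambda(\log t)^l$ with $\lambda\in\cI$.

If $\Omega=\bH$ and $(S_i)$ is a basis of $\cS$, then for some $\mu'>\mu$
\begin{equation}\label{flat-exp}
v=c_0(x')+\sum_ic_i(x')S_i(t)\quad\text{modulo }\cO^{\mu'} .
\end{equation}
\end{proposition}

\subsection{Conormal regularity}

\begin{lemma}\label{lem:conormal}
Assume \eqref{smooth-eq}. Then $|\partial_{x'}^a(t\partial_t)^jv|\le C_{a,j}|t|^{-1/2}$ in $B_{1/2}$ for all $a$ and $j$.
\end{lemma}

\begin{proof}
Take $\chi_1\in C_c^\infty(B_1)$ with $\chi_1=1$ in $B_{3/4}$. For small $\tau\in\R^n$, the map $\Theta_\tau(x)=x+\chi_1(x)(\tau',\tau_nx_n)$ is a diffeomorphism that preserves $B_1^\pm$ and is the identity outside $\operatorname{supp}\chi_1$. Let $J_\tau$ be its Jacobian, and let $\cE_\tau$ be the form with kernel $K_\tau=K(\Theta_\tau x,\Theta_\tau y)J_\tau(x)J_\tau(y)$.

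By Lemma \ref{lem:energy}(i), $w_\tau=v\circ\Theta_\tau-v$ belongs to $V_1$. A change of variables gives
\[
\cE_\tau(w_\tau,\phi)=\int J_\tau(f\circ\Theta_\tau)\phi-\cE_\tau(v,\phi)\qquad\text{for }\phi\in V_1 .
\]
The maps $\Phi\circ\Theta_\tau$ are uniformly bi-Lipschitz, and their derivatives in $\tau$ are Lipschitz. Hence $K_\tau\asymp K_0$ and $|\partial_\tau^aK_\tau|\le C_aK_0$. So $\cE_\tau$ defines a smooth family of isomorphisms $V_1\to V_1^*$, and the right-hand side is a smooth function of $\tau$ with values in $V_1^*$. It follows that $\tau\mapsto w_\tau\in V_1\subset L^2$ is smooth.

Differentiating at $\tau=0$ shows that $t^j\partial_t^j\partial_{x'}^av\in L^2(B_{3/4})$ for all $a$ and $j$. The Sobolev embedding in the variables $(x',\log|t|)$ gives the claim.
\end{proof}

\subsection{Reduction to the normal variable}

Let $Tw=\big((-\Delta)^s(w\circ\Phi^{-1})\big)\circ\Phi$ and $Iw(x',t)=\int_0^tw(x',\tau)\,d\tau$. The operator $\Lambda$ acts in the variable $t$. We say that a function is of class $C_t^k$ if it is $C^k$ in $t$ with values in $C^\infty(D)$.

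\begin{lemma}\label{lem:reduction}
There are differential operators $p_j$ in $x'$ with smooth coefficients, with $p_0=(1+|\nabla\varphi|^2)^s$, such that the following holds. Let $w$ be supported in $B_{1/2}$, with $|\partial^a_{x'}w|\le C_a|t|^{-1/2}$ for all $a$. For $N\ge4$ set
\[
w_N=\eta\sum_{j=1}^{N-1}p_jI^jw .
\]
Then $Tw-\Lambda(p_0w+w_N)$ is of class $C_t^{N-3}$. If $\varphi=0$, then $p_1=0$.
\end{lemma}

\begin{proof}
Let a hat denote the Fourier transform in $t$. The functions $\hat w(\cdot,\xi)$ are bounded in every $C^k$, uniformly in $\xi$, and
\[
\widehat{Tw}=e^{i\xi\varphi}(\xi^2-\Delta')^s\big(e^{-i\xi\varphi}\hat w\big).
\]
For $|\xi|\le1$ this is bounded in every $C^k$, and so is the transform of $\Lambda(p_0w+w_N)$.

Let $|\xi|\ge1$ and $\eps=1/\xi$. The convolution kernel $\mathcal K$ of $(1-\Delta')^s$ on $\R^{n-1}$ is even, and is the sum of a compactly supported distribution and a Schwartz function. We have
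\[
\widehat{Tw}(x',\xi)=|\xi|^{2s}\Big\langle\mathcal K(y'),\ \exp\Big(i\int_0^1y'\cdot\nabla\varphi(x'-\theta\eps y')\,d\theta\Big)\,\hat w(x'-\eps y',\xi)\Big\rangle .
\]
Freeze the last argument of $\hat w$. The test function is then smooth in $(x',y',\eps)$ for $|\eps|\le1$, and its derivatives grow polynomially in $y'$. Taylor's formula in $\eps$ gives, in every $C^k$,
\[
\widehat{Tw}=|\xi|^{2s}\sum_{j<N}(i\xi)^{-j}p_j\hat w+O(|\xi|^{2s-N}).
\]
Here $p_0=\langle\mathcal K,e^{iy'\cdot\nabla\varphi}\rangle=(1+|\nabla\varphi|^2)^s$. If $\varphi=0$, then $p_1=0$ because $\mathcal K$ is even.

Finally, $\partial_t^j(\eta I^jw)-w\in C_c^\infty$. So the transform of $\eta I^jw$ equals $(i\xi)^{-j}\hat w$ up to a rapidly decreasing function. The transform of the difference in the statement is therefore $O((1+|\xi|)^{2s-N})$, which proves the claim.
\end{proof}

\subsection{Proof of Proposition \ref{prop:smooth}}

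Take $\chi_0\in C_c^\infty(B_{1/2})$ with $\chi_0=1$ in $B_{1/4}$, and set $w=\chi_0v$. By Lemma \ref{lem:conormal}, $w\in\cO^{-1/2}$.

\textbf{Step 1:} We write the equation on the Mellin side. For $t<0$, let $W(x)=\int_{\Phi^{-1}(\Omega)}K(x,y)\,dy$. Test \eqref{smooth-eq} with functions supported off $\{t=0\}$. In $D\times(-\frac18,\frac18)$, and modulo functions that are smooth up to $t=0$, we get
\begin{equation}\label{pointwise}
Tw=0\ \text{ for }t>0,\qquad T(\1_\bH w)+Ww=0\ \text{ and }\ W=-T(\1_\bH\chi_0)\ \text{ for }t<0 .
\end{equation}
We use two elementary facts.

First, let $q\in\cO^{-1/2}$. Insert the Mellin inversion formula for $q$ into \eqref{powers}. For $-1<\re\beta<-\frac12$ this gives
\begin{equation}\label{mellinL}
\begin{aligned}
\cM\big(t^{2s}(\Lambda q)^+\big)&=a_sm\,(\sigma\cM q^+-\cM q^-),\\
\cM\big(t^{2s}(\Lambda(\1_\bH q))^-\big)&=-a_sm\,\cM q^+ .
\end{aligned}
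\end{equation}

Second, let $q$ be of class $C_t^{N-3}$ on $[0,\infty)$, with $(t\partial_t)^jq=O(t^{-1-2s})$ at infinity. Integrating by parts, we see that
\begin{equation}\label{R}
\begin{gathered}
\cM(t^{2s}q)\text{ is meromorphic in }\{-1<\re\beta<N-3\},\text{ has at most simple poles,}\\
\text{all in }2s+\N_0,\text{ and is }O(|\beta|^{3-N})\text{ as }|\im\beta|\to\infty .
\end{gathered}
\end{equation}

Apply Lemma \ref{lem:reduction} to $\1_\bH\chi_0$. For $x'\in D$ and small $t>0$, the function $p_0\1_\bH\chi_0+(\1_\bH\chi_0)_N$ is a polynomial in $t$ with constant term $p_0$. Its Mellin transform thus has simple poles, all in $\N_0$. By \eqref{mellinL} and \eqref{R}, with $N$ arbitrary, the function
\[
\omega=\eta(16t)\big(t^{2s}W^--a_sp_0\big)
\]
has an expansion up to every order. The terms are multiples of $t^{1+k}$ and $t^{2s+k}$ with $k\in\N_0$. If $s=\frac12$, the latter are replaced by $t^{1+k}\log t$. If $\Omega=\bH$, then $\omega=0$.

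Now apply Lemma \ref{lem:reduction} to $w$ and to $\1_\bH w$, noting that $(\1_\bH w)_N=\1_\bH w_N$. By \eqref{pointwise}, the functions
\[
\big(\Lambda(p_0w+w_N)\big)^+\qquad\text{and}\qquad\big(\Lambda(\1_\bH(p_0w+w_N))\big)^-+t^{-2s}(a_sp_0+\omega)w^-
\]
are of class $C_t^{N-3}$ up to $t=0$. They are smooth for $t>0$ and decay as required for \eqref{R}. Multiply them by $t^{2s}$ and use \eqref{mellinL}. We obtain
\begin{equation}\label{key}
A\,\cM(p_0w+w_N)=R_N+\begin{pmatrix}0\\ \cM(a_sw_N^--\omega w^-)\end{pmatrix},
\end{equation}
where $R_N$ has the properties listed in \eqref{R}.

\textbf{Step 2:} We show that an expansion exists. Let $\delta_0=\min\{1,2s\}$, and suppose that $w$ has an expansion up to order $\gamma\ge-\frac12$. This is true for $\gamma=-\frac12$. Then $w_N$ and $\omega w^-$ have expansions up to order $\gamma+\delta_0$.

Multiply \eqref{key} by $A^{-1}$. By \eqref{Aprop} and Proposition \ref{prop:zeros}, $\cM w$ extends meromorphically to $\{\re\beta<\gamma+\delta_0\}$, with finitely many poles, and it is $O(|\beta|^{3-N})$ at infinity. As $N$ is arbitrary, $w$ has an expansion up to order $\gamma+\delta_0$. By induction, it has one up to every order.

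From now on we take $N$ as large as needed. Each pole of $\cM w_N$ or $\cM(\omega w^-)$ is obtained from a pole of $\cM w$ by adding $1+k$ or $2s+k$, with $k\in\N_0$. The poles of $R_N$ are cancelled by $A^{-1}$.

Let $\gamma_0\ge-\frac12$ be the smallest real part of a pole of $\cM w$. It follows that every pole $\lambda$ with $\re\lambda<\gamma_0+\delta_0$ is a zero of $g$, and that its order is at most the multiplicity of that zero. Moreover, $A\cM w$ is holomorphic at $\lambda$. So if $\lambda\in\{0,2s-1\}$, the top Laurent coefficient of $\cM w$ at $\lambda$ is a multiple of $(1,1)$.

\textbf{Step 3:} We exclude the term $c(x')|t|^{2s-1}$, or $c(x')\log|t|$ if $s=\frac12$.

Let $s\le\frac12$. By Proposition \ref{prop:zeros}(i), this term would be the leading one. Suppose that $c\ne0$ on some closed ball. For $x'$ in a smaller ball, small $x_n>0$ and $y\in B_{x_n/4}(x+x_ne_n)$, the expansion gives $|v(x)-v(y)|\ge c'x_n^{2s-1}$ with $c'>0$. The energy of $v$ is then at least a multiple of $\int_0x_n^{2s-2}\,dx_n=\infty$, a contradiction.

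Let $s>\frac12$. By Step 2 and Proposition \ref{prop:zeros}(i), $w=c_0(x')+c(x')|t|^{2s-1}$ modulo $\cO^1$. Fix $x_0=(x_0',0)$ with $|x_0'|<\frac18$. Near $x_0$,
\begin{equation}\label{domination}
|v(x)-v(y)|\le C\min\big\{|x-y|^{2s-1},\ |x-y|\,|x_n|^{2s-2}\big\}.
\end{equation}
The rescalings $r^{1-2s}(v(x_0+rx)-v(x_0))$ satisfy the same bound and converge to $c(x_0')|x_n|^{2s-1}$ as $r\to0$.

Test \eqref{smooth-eq} with $r^{1-n}\phi((\cdot-x_0)/r)$, where $\phi\in C_c^\infty(\R^n)$. The right-hand side is $O(r)$, and so is the contribution of points at a fixed distance from $x_0$. In the rest we can use dominated convergence, because by \eqref{domination} the integral in $y$ is at most $C(1+|\log|x_n||)$ for $x\in\operatorname{supp}\phi$. Thus
\[
c(x_0')\iint_Q\frac{(|x_n|^{2s-1}-|y_n|^{2s-1})(\phi(x)-\phi(y))}{|D\Phi(x_0)(x-y)|^{n+2s}}\,dx\,dy=0 .
\]
Integrate first in $x'$, with $x'-y'$ fixed, and then in $x'-y'$. The integral becomes a positive multiple of its one-dimensional analog, with test function $\int\phi\,dx'$. As in \cite{AFR23,DRVW25}, we take this function monotone in $|x_n|$, namely nonincreasing and nonzero. The integral is then negative, so $c(x_0')=0$.

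In all cases, $\cM w$ has no poles with $\re\beta<0$, at most a simple pole at $0$, and no pole at $2s-1$ unless $s=\frac12$. Also $w=c_0(x')$ modulo $\cO^\eps$ for some $\eps>0$, with the same $c_0$ on both sides.

\textbf{Step 4:} We show by induction on the real part that every pole $\lambda\notin\cI$ of $\cM w$ is simple and lies in $\N_0$. By Step 3 we may assume $\lambda\notin\{0,2s-1\}$, so that $A^{-1}$ is holomorphic at $\lambda$.

The set $\cI$ is stable under adding $1$ and $2s$. So the only earlier terms of $w$ that can affect $\lambda$ are of the form $c(x')t^k$. Consequently $\cM w_N$ has at most a simple pole at $\lambda$, and only if $\lambda\in\N_0$. The right-hand side of \eqref{key} has a pole of order at most $\1_{\N_0}(\lambda)+\1_{2s+\N_0}(\lambda)$. Since $A^{-1}$ vanishes on $2s+\N_0$, the claim follows. This proves the first part of the proposition.

\textbf{Step 5:} Let $\Omega=\bH$. Then $p_0=1$, $p_1=0$ and $\omega=0$, so $w_N\in\cO^2$ by Step 3. By \eqref{key}, the poles of $\cM w$ with $0<\re\beta<2$ lie in $\cZ$, and their order is at most their multiplicity as zeros of $g$. The second row of \eqref{key} shows that $\cM w^--m\cM w^+$ is holomorphic at these points. The term produced by such a pole $\lambda$ is therefore $-\Res_{\beta=\lambda}(U_\beta\,\cM w^+)$. Since $v$ is real, the choice of $\mu$ gives \eqref{flat-exp}. \qed

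\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Apply Proposition \ref{prop:smooth} at each boundary point, up to order $N+1$. The remainder and the terms $c(x')t^k$ are $C^N$ up to the boundary. On each side, $|t|/d$ is smooth and positive up to the boundary. So the remaining terms have the required form, once the integer powers of $d$ are absorbed into the coefficients. A partition of unity completes the proof.
\end{proof}

\subsection{Two lemmas in the half-space}

\begin{lemma}\label{lem:flat}
Let $w\in V_3$, and assume that $\cE_0(w,\cdot)$ is a step function on $V_1$. Then there is $P\in\cP$ such that
\[
|P|+\sup_{0<r\le1}r^{-\mu}[w-P]_r\le C\|w\|_V .
\]
\end{lemma}

\begin{proof}
With the notation of \eqref{flat-exp}, let $P=\nabla c_0(0)\cdot x'+\sum_ic_i(0)S_i(x_n)$. Fix $\theta\in(s,\min\{1,B_0\})$. Up to a constant, $w-P$ is the sum of a smooth function vanishing to second order at $0$, the terms $(c_i(x')-c_i(0))S_i(x_n)$, and an element of $\cO^{\mu'}$. Since $\mu<\min\{2,B_0+1\}$, each of them has $C^\theta(B_r)$ seminorm $O(r^{\mu-\theta})$. By Lemma \ref{lem:energy}(ii), the left-hand side of the claimed estimate is finite.

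The minimum of the left-hand side over $P\in\cP$ is thus a finite, lower semicontinuous seminorm of $w$. The functions $w$ in the statement form a closed subspace of $V_3$. By the uniform boundedness principle, this seminorm is bounded.
\end{proof}

The next lemma is only needed for Theorem \ref{thm:sharp}.

\begin{lemma}\label{lem:model}
Let $P\in\cP$, and let $\tilde\chi\in C_c^\infty(B_3)$ be equal to $1$ in $B_2$. On $V_1$, the functional $\cE_0(\tilde\chi P,\cdot)$ is given by a function that is Lipschitz in $B_1^+$ and in $B_1^-$.
\end{lemma}

\begin{proof}
Let $Q_x=\{y:(x,y)\in Q\}$, which is $\R^n$ or $\bH$. If $P=b\cdot x'$, the function in question is $\text{p.v.}\int_{Q_x}(\tilde\chi P(x)-\tilde\chi P(y))K_0\,dy$. The part with $|y-x|<1$ vanishes by oddness in $y'-x'$, and the rest is Lipschitz on each side.

Next, let $\phi\in C_c^\infty(B_1)$ have zero integral over both half-balls, and let $s<\re\beta<2s$. Formula \eqref{A} gives
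\begin{align*}
\cE_0(\tilde\chi U_\beta,\phi)={}&-a_sm(\beta)g(\beta)\int_\bH x_n^{\beta-2s}\phi\\
&+\int\phi(x)\int_{Q_x}(1-\tilde\chi(y))U_\beta(y_n)\big(K_0(x,y)-K_0(0,y)\big)\,dy\,dx .
\end{align*}
No boundary term appears. Indeed, the truncated integrals $\int_{Q_x\setminus B_\eps(x)}(U_\beta(x_n)-U_\beta(y_n))K_0\,dy$ are bounded, uniformly in $\eps$, by the locally integrable function $C|x_n|^{\re\beta-2s}$.

Both sides are holomorphic in $\{s<\re\beta<2s+1\}\setminus\{2s\}$, so the identity holds in this set. Evaluate it at $\beta_0$, and if $s=s_*$ also differentiate it there. The first term on the right vanishes, and the inner integral in the second is Lipschitz on each side. Dropping the two constraints on $\phi$ only adds a step function.
\end{proof}

\section{Boundary regularity in $C^{1,\alpha}$ domains}\label{sec:reg}

We now return to $\varphi\in C^{1,\alpha}$. We first prove an expansion at the origin in the seminorms $[\cdot]_r$, and then deduce Theorems \ref{thm:main} and \ref{thm:sharp}.

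\subsection{Rough right-hand sides in the half-space}

\begin{lemma}\label{lem:telescope}
Let $s-\frac n2<\gamma<\mu$ with $\gamma\notin\{1,B_0\}$. Let $w\in V_3$ and $F=\cE_0(w,\cdot)$. Assume that $\|w\|_V\le1$ and $\{F\}_r\le r^\gamma$ for $r\le1$. Then there is $P\in\cP_\gamma$ with $|P|\le C$ and $[w-P]_r\le Cr^\gamma$ for $r\le1$.
\end{lemma}

\begin{proof}
Let $r_k=2^{-k}$, and let $c_k$ be a step function that attains the minimum in $\{F\}_{r_k}$. Let $\zeta_k\in V_{r_k}$ solve $\cE_0(\zeta_k,\cdot)=F-c_k$ on $V_{r_k}$. Then $\|\zeta_k\|_V\le r_k^{\gamma+n/2-s}$.

Put $\zeta_{-1}=w$ and $w_k=\zeta_{k-1}-\zeta_k\in V_{3r_k}$ for $k\ge0$. On $V_{r_k}$, the functional $\cE_0(w_k,\cdot)$ is a step function. We apply Lemma \ref{lem:flat} to $r_k^{-\gamma}w_k(r_k\cdot)$ and find $P_k\in\cP$ with $|P_k(r_k\cdot)|\le Cr_k^\gamma$ and
\[
[w_k-P_k]_r\le Cr_k^\gamma(r/r_k)^\mu\qquad\text{for }r\le r_k .
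\]
The component $P_k^a$ of $P_k$ of degree $a\in\{1,B_0\}$ satisfies, for all $r>0$,
\[
[P_k^a]_r\le Cr_k^\gamma(r/r_k)^a\big(1+|\log(r/r_k)|\big).
\]
Write $P_k=P_k'+P_k''$, where $P_k'$ collects the degrees below $\gamma$ and $P_k''$ those above. Since $[\cdot]_1$ is a norm on $\cP$, the series $P=\sum_kP_k'$ converges and $|P|\le C$. For $r_{j+1}<r\le r_j$ we have
\[
w-P=\zeta_j+\sum_{k\le j}(w_k-P_k)+\sum_{k\le j}P_k''-\sum_{k>j}P_k' .
\]
By the bounds above, each of the four terms has $[\cdot]_r\le Cr^\gamma$.
\end{proof}

\subsection{The error due to the curved boundary}

\begin{lemma}\label{lem:error}
Let $\kappa\le1$, $\gamma\le\kappa+\alpha$ and $\gamma<\kappa+2s$. Assume that $\|v\|_*\le1$ and $[v]_r\le r^\kappa$ for $r\le2$. Then $G=\cE_0(\chi v,\cdot)-\cE(v,\cdot)$ satisfies $\{G\}_r\le Cr^\gamma$ for $r\le1$.
\end{lemma}

\begin{proof}
Let $K_1=K_0-K$. For $x,y\in B_R$ we have $|\Phi(x)-\Phi(y)-(x-y)|\le CR^\alpha|x-y|$ and $|D\Phi(x)-\mathrm{Id}|\le CR^\alpha$. Therefore
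\begin{equation}\label{K1}
|K_1(x,y)|+|x-y|\,|\nabla_xK_1(x,y)|\le CR^\alpha|x-y|^{-n-2s}.
\end{equation}
Let $\phi\in V_r$. Splitting the domain of integration in both forms, we find
\begin{align*}
G(\phi)={}&\frac12\iint_{Q\cap(B_{2r}\times B_{2r})}(v(x)-v(y))(\phi(x)-\phi(y))K_1\\
&+\int\phi(x)\Big(\int_{A_x}(v(x)-v(y))K_1\,dy+q_1(x)+q_2(x)v(x)\Big)dx .
\end{align*}
Here $A_x=B_2\setminus B_{2r}$ if $x_n>0$, and $A_x=B_2^+\setminus B_{2r}$ if $x_n<0$. The functions $q_1,q_2$ come from the points $y\notin B_2$. Their Lipschitz norms in $B_1^\pm$ are at most $C$.

By \eqref{K1}, the first line contributes at most $Cr^\alpha[v]_{2r}\le Cr^\gamma$ to $\{G\}_r$. We write the bracket in the second line as $G_1+G_2$, where
\[
G_1=(v-\bar v_r)\Big(q_2+\int_{A_x}K_1\,dy\Big),\qquad G_2=q_1+q_2\bar v_r+\int_{A_x}(\bar v_r-v(y))K_1\,dy .
\]
Since $\gamma-\kappa\le\alpha$ and $\gamma-\kappa<2s$, Lemma \ref{lem:energy}(ii) gives
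\[
\|G_1\|_{(r)}\le Cr^\kappa\Big(1+\int_r^2R^{\alpha-2s-1}\,dR\Big)\le Cr^{\gamma-2s}.
\]
The same lemma, summed over dyadic radii, shows that $\|v-\bar v_r\|_{(R)}\le C\int_{r/2}^R\rho^{\kappa-1}d\rho$ for $r\le R\le2$. In particular, $1+|\bar v_r|\le C\int_{r/2}^2\rho^{\kappa-1}d\rho$. By \eqref{K1}, the oscillation of $G_2$ on each of $B_r^\pm$ is then at most
\[
Cr\int_{r/2}^2\rho^{\kappa-1}\Big(1+\int_\rho^\infty R^{\alpha-2s-2}\,dR\Big)d\rho\le Cr\int_{r/2}^2\rho^{\gamma-2s-2}\,d\rho\le Cr^{\gamma-2s}.
\]
In the last step we used $\gamma<2s+1$. Lemma \ref{lem:energy}(i) now gives the result.
\end{proof}

\subsection{An expansion at boundary points}

We call $\gamma$ \emph{admissible} if
\[
\max\{0,2s-1\}<\gamma<\mu,\qquad\gamma\le1+\alpha,\qquad\gamma\notin\{1,B_0\}.
\]

\begin{proposition}\label{prop:point}
Let $\gamma$ be admissible and $F=\cE(v,\cdot)$. Assume that
\[
\|v\|_*+\|\chi v\|_V+\sup_{0<r\le1}r^{-\gamma}\{F\}_r\le1 .
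\]
Then there is a unique $P\in\cP_\gamma$ with $[v-P]_r=O(r^\gamma)$ as $r\to0$. It satisfies $|P|\le C$ and $[v-P]_r\le Cr^\gamma$ for $r\le1$.
\end{proposition}

\begin{proof}
Uniqueness holds because all degrees in $\cP_\gamma$ are less than $\gamma$.

Suppose that $[v]_r\le Cr^\kappa$ for some $\kappa\le1$. This is true for $\kappa=s-\frac n2$. Lemmas \ref{lem:error} and \ref{lem:telescope}, the latter applied to $\chi v$, then give the conclusion with $\gamma$ replaced by any $\gamma'\notin\{1,B_0\}$ such that
\[
s-\tfrac n2<\gamma'\le\min\{\gamma,\kappa+\alpha\},\qquad\gamma'<\kappa+2s .
\]
If $\gamma'<\min\{1,B_0\}$, then $\cP_{\gamma'}=\{0\}$, and we can repeat the argument with $\kappa=\gamma'$. After finitely many steps we reach any $\kappa\le\gamma$ with $\kappa<\min\{1,B_0\}$. This settles the case $\gamma<\min\{1,B_0\}$.

Let $B_0\le1$ and $\gamma>B_0$. By \eqref{mu}, one more step with $\kappa$ close to $B_0$ reaches $\gamma'=\gamma$.

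Let $B_0>1$ and $\gamma>1$. One more step reaches some $\gamma'\in(1,B_0)$. As $\cP_{\gamma'}$ consists of linear functions, we get $[v]_r\le Cr$. A last step with $\kappa=1$ reaches $\gamma$, since $\gamma\le1+\alpha$ and $\gamma<1+2s$.
\end{proof}

\subsection{Proof of the main regularity result}

We use the standard interior estimate for the fractional Laplacian; see \cite[Section 2]{RoSe14} and \cite{FeRo24}. If $w\in L^1$ is supported in $B_3$, $(-\Delta)^sw=f$ in $B_1$, and $\gamma\in(0,\min\{2,2s+1\})\setminus\{1\}$, then
\begin{equation}\label{interior}
\|w\|_{C^\gamma(B_{1/2})}\le C\big(\|w\|_{L^1}+\|f\|_{Y}\big).
\end{equation}
Here $Y=L^\infty(B_1)$ if $\gamma\le2s$, and $Y=C^{\gamma-2s}(B_1)$ if $\gamma>2s$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We normalize $C_0=1$. In case (a), $\gamma$ is admissible. In case (b), we lower $\gamma$ to an admissible number in $(B_0,\mu)$. Put $\kappa=\min\{\gamma,B_0\}$. Let $\varpi(r)=1+|\log r|$ in case (b) with $s=s_*$, and $\varpi=1$ otherwise.

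\textbf{Step 1:} Let $z\in\partial\Omega\cap B_{3/4}$, and use the coordinates of Section \ref{sec:prelim} at $z$. By Lemma \ref{lem:energy}(iii)--(iv), Proposition \ref{prop:point} applies to $v=u\circ\Phi$. It yields $P=b\cdot x'+S(x_n)$, where $S=0$ in case (a), and $b=0$ if $\kappa<1$.

Since $\gamma>0$, Lemma \ref{lem:energy}(ii) shows that the means of $v-P$ over $B_r^+$ converge to a number $p$ as $r\to0$. Moreover, $|p|\le C$ and
\begin{equation}\label{L2exp}
\|v-p-P\|_{(r)}\le Cr^\gamma\qquad\text{for }r\le1 .
\end{equation}
The map $\Phi$ does not change $x'$. So there is an affine function $\ell_z$, with bounded coefficients and tangential gradient $b(z)$, such that for all small $r$
\begin{equation}\label{L2affine}
r^{-n/2}\|u-\ell_z\|_{L^2(B_r(z))}\le Cr^\kappa\varpi(r).
\end{equation}

\textbf{Step 2:} We prove the H\"older estimates. Let $x_0\in\Omega\cap B_{2/3}$ with $\rho=d(x_0)/2$ small, and let $z$ be a nearest boundary point. Set
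\[
w(x)=\frac{(u-\chi\ell_z)(x_0+\rho x)}{\rho^\kappa\varpi(\rho)} .
\]
By \eqref{L2affine}, $\|u\|_*\le1$ and $\kappa<2s+1$, we have $\int|w|(1+|x|)^{-n-2s-1}\le C$. Hence $(-\Delta)^s((1-\chi)w)$ has Lipschitz seminorm at most $C$ in $B_1$. The same is true of the rescaling of the smooth function $(-\Delta)^s(\chi\ell_z)$. Since $\kappa\le\gamma$, the rescaling of $h$ is bounded in $Y$ modulo constants.

Therefore $(-\Delta)^s(\chi w)=c+f$ in $B_1$, where $c$ is a constant and $\|f\|_Y\le C$. Testing with a fixed bump function gives $|c|\le C$. By \eqref{interior}, $\|w\|_{C^\gamma(B_{1/2})}\le C$. Scaling back,
\[
[u]_{C^\kappa(B_{\rho/2}(x_0))}\le C\varpi(\rho).
\]
Also $u$ is bounded in this ball, and so is $\nabla u$ if $\kappa\ge1$. For $\rho$ bounded below, the same bounds follow directly from \eqref{interior}.

Two nearby points $x,y\in\Omega$ can be joined by moving each of them a distance $C|x-y|$ in a fixed inward direction. This path is covered by a chain of such balls whose radii form two geometric sequences. Summing along the chain gives the estimates in (a) and (b), in $\overline\Omega\cap B_{5/8}$.

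By \eqref{L2affine}, we then have $\ell_z(z)=u(z)$. If $\kappa>1$, we also have $\nabla u(z)=b(z)$, so $\partial_\nu u(z)=0$.

\textbf{Step 3:} We prove \eqref{expansion}. Fix $0<\theta<\min\{1,B_0\}$, and let $e=v-p-P$. By Step 2,
\[
[e]_{C^\theta(B_{2r}^+)}\le Cr^{B_0-\theta}\varpi(r).
\]
Combining this with \eqref{L2exp}, we get for every $\eps\in(0,1)$
\[
\sup_{B_r^+}|e|\le C\big(\eps^{-n/2}r^\gamma+\eps^\theta r^{B_0}\varpi(r)\big).
\]
Choosing $\eps=r^{(\gamma-B_0)/n}$ gives $\sup_{B_r^+}|e|\le Cr^{B_0+\delta}$ for some $\delta>0$. In the coordinates at $z$, we have $x_n-\varphi(x')=d(x)(1+O(|x|^\alpha))$ for $x\in\Omega$. So we may replace $S(x_n-\varphi(x'))$ by $S(d(x))$, after decreasing $\delta$. This is \eqref{expansion}.

Finally, let $z,z'$ be boundary points at a small distance $\rho$. Compare their expansions at the points $z+\tau e_n$, $0<\tau<\rho$, where $d=\tau(1+O(\rho^\alpha))$. We find that $S_z(\tau)-S_{z'}(\tau)$ equals an affine function of $\tau$ up to an error $O(\rho^{B_0+\delta})$. No nonzero profile is affine. After rescaling to $(0,1)$, we conclude that the coefficients of $S_z$ and $S_{z'}$ differ by $O(\rho^\delta\varpi(\rho))$. Decreasing $\delta$ once more completes the proof.
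\end{proof}

\begin{remark}\label{rem:global}
Let $u$ solve \eqref{NP} in $\R^n$, and let $\partial\Omega$ be uniformly $C^{1,\alpha}$. By covering, the estimates of Theorem \ref{thm:main} hold in $\overline\Omega$, with $\|u\|_{L^\infty(\R^n)}$ in place of $\|u\|_*$ and with the norm of $h$ taken over $\Omega$.

Let $\Omega$ be bounded, and let $\bar u$ be the mean of $u$ over $\Omega$. Jensen's inequality gives
\begin{equation}\label{poincare}
\|u-\bar u\|_*\le C\cE_\Omega(u,u)^{1/2}.
\end{equation}
Testing with $u-\bar u$ and using Hardy's inequality as in Lemma \ref{lem:energy}(iv), we bound the right-hand side by $C\|h\|_{\cX^\gamma}$. So the estimates hold for $u-\bar u$ with $C_0=\|h\|_{\cX^\gamma}$.
\end{remark}

\subsection{Optimality}

Theorem \ref{thm:sharp} follows from the next result.

\begin{proposition}\label{prop:onto}
Let $\Omega$ be bounded with $C^{1,\alpha}$ boundary, and let $z\in\partial\Omega$. Let $\gamma$ be admissible with $\min\{1,B_0\}<\gamma<1+\alpha$. Then every $P\in\cP_\gamma$ is the function given by Proposition \ref{prop:point} at $z$ for some solution of \eqref{NP} with $h\in C^\infty(\overline\Omega)$.
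\end{proposition}

\begin{proof}
We work in the coordinates at $z$ and identify $u$ with $u\circ\Phi$. By \eqref{poincare}, the functions of finite energy form a Hilbert space $\mathcal H$ modulo constants. Write $F_v=\cE(v,\cdot)$, and let $\mathcal Y$ be the space of those $v\in\mathcal H$ for which
\[
\|v\|_{\mathcal Y}=\cE(v,v)^{1/2}+\sup_{0<r\le1}r^{-\gamma}\{F_v\}_r<\infty .
\]
Proposition \ref{prop:point} defines a bounded linear map $J:\mathcal Y\to\cP_\gamma$. It vanishes on functions that are zero near $z$. As $\cP_\gamma$ has finite dimension, it suffices to approximate a given $P$ by images of solutions with smooth $h$.

\textbf{Step 1:} Fix an admissible $\gamma'>\gamma$ with $\gamma'\ne2s$, and let $v_0=\chi P$. We have $[v_0]_r\le Cr^\kappa$, with $\kappa=1$ if $B_0>1$, and with any $\kappa<B_0$ otherwise. Lemmas \ref{lem:model} and \ref{lem:error} give $\{F_{v_0}\}_r\le Cr^{\gamma'}$. Clearly $Jv_0=P$.

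The optimal step functions at the radii $r$ and $2r$ differ by $O(r^{\gamma'-2s})$. Summing over dyadic radii, we find a single step function $c$ with
\[
\|F_{v_0}-c\|_{V_r^*}\le Cr^{\gamma'+n/2-s}\qquad\text{for }r\le1 .
\]
If $\gamma'<2s$, then $c=0$ works.

To remove $c$, take nonnegative, nonzero functions $\psi_1\in C_c^\infty(\Omega)$ and $\psi_2\in C_c^\infty(\R^n\setminus\overline\Omega)$. Near $z$, the functional $F_{\psi_1}$ is a negative Lipschitz function. The functional $F_{\psi_2}$ is a negative Lipschitz function in $\Omega$ and vanishes outside. So, after adding a linear combination of $\psi_1$ and $\psi_2$ to $v_0$, we may assume $c=0$. This does not change $Jv_0$.

\textbf{Step 2:} For small $\rho$, let $\zeta\in V_\rho$ solve $F_\zeta=F_{v_0}$ on $V_\rho$. Then $\|\zeta\|_V\le C\rho^{\gamma'+n/2-s}$. We have $\{F_\zeta\}_r\le Cr^{\gamma'}$ for $r\le\rho$, and $\{F_\zeta\}_r\le Cr^{s-n/2}\|\zeta\|_V$ for $r\ge\rho$. Hence $\|\zeta\|_{\mathcal Y}\le C\rho^{\gamma'-\gamma}$. So for $v_1=v_0-\zeta$, the function $Jv_1$ is as close to $P$ as we wish, and $F_{v_1}=0$ on $V_\rho$.

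\textbf{Step 3:} Let $f$ range over the functions in $C_c^\infty(\R^n\setminus(\partial\Omega\cup\Phi(\overline B_{\rho/2})))$ with zero integral, and let $v_f\in\mathcal H$ solve $F_{v_f}=f$. If $w\in\mathcal H$ is orthogonal to all $v_f$, then $w$ is constant outside $\Phi(\overline B_{\rho/2})$. Modulo constants, $w$ then lies in $V_\rho$ and is orthogonal to $v_1$. Thus $v_1$ is a limit in $\mathcal H$ of functions $v_f$. All the functionals involved vanish on $V_{\rho/2}$, so the convergence also holds in $\mathcal Y$.

\textbf{Step 4:} It remains to remove the exterior part of $f$. Let $W(x)=\int_\Omega K_0(x,y)\,dy$ and $\psi=\1_{\Omega^c}f/W\in C_c^\infty(\R^n\setminus\overline\Omega)$. Then $\cN^s\psi=f$ outside $\overline\Omega$. So $u=v_f-\psi$ solves \eqref{NP} with $h=f-(-\Delta)^s\psi\in C^\infty(\overline\Omega)$, and $Ju=Jv_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
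(a) Apply Proposition \ref{prop:onto} with an exponent slightly larger than $B_0$. This shows that every profile occurs. A nonzero profile is not of the form $a+a't+o(t^{B_0})$ as $t\to0$. If $s=s_*$ and $c_2\ne0$, it is not $O(t^{B_0})$. Restricting \eqref{expansion} to the normal line at $z$ gives the remaining claims.

(b) We may assume $n\ge2$. Fix $z\in\partial\Omega$, and apply Proposition \ref{prop:onto} with an exponent slightly larger than $1$. We get solutions $u_1,\dots,u_{n-1}$ with smooth right-hand sides whose gradients at $z$ span the tangent space. By Theorem \ref{thm:main}(a), their gradients are tangential on all of $\partial\Omega$. Near $z$, the normal $\nu$ is therefore, up to sign, the normalized vector product of $\nabla u_1,\dots,\nabla u_{n-1}$. These gradients are $C^{\gamma-1}$ by assumption, and hence so is $\nu$.
\end{proof}

\end{document}
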